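\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A descent map for torsion and theta characteristics\\ in quantum polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
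\maketitle

\section{Introduction}

Let $K$ be a number field, and let $C$ be a smooth, projective, geometrically integral curve over $K$ with genus $g$ and Jacobian $J$. Write $\Pic C$ for the group of line bundles on $C$, and $\Pic_{C/K}(K)$ for the possibly larger group of rational points of the Picard scheme. Given $r\ge2$, we would like to know the kernel and the image of multiplication by $r$ on these groups. The kernel is the rational $r$-torsion. The canonical class lies in the image exactly when $C$ has a rational \emph{$r$-spin structure}, or \emph{theta characteristic} if $r=2$.

Sharif~\cite{Sharif} answered both questions for certain curves with totally degenerate reduction over a local field, and pointed out the lack of a general method for the torsion once $g\ge3$. In principle one can write down the scheme $J[r]$ and its torsors, but these have degree $r^{2g}$. In this article we answer both questions for every curve over every number field without constructing these schemes. The resulting algorithm runs on a quantum computer in time polynomial in the genus, the logarithmic height of the equation and the degree of $K$.

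Fix a map $x:C\to\mathbb{P}^1$ of degree $n$, and let $U$ be the preimage of an affine open set over which it is \'etale. The group $H^1(U,\mu_r)$ records the $r$-torsion of $\Pic C$ and the $r$th roots of divisors supported off $U$. Restriction to finitely many fibers $x=a_i$, with coordinate algebras $L_{a_i}$, defines a descent map
\[
\gamma:H^1(U,\mu_r)\to\prod_i L_{a_i}^\times/L_{a_i}^{\times r}.
\]
The same map exists modulo each good prime. Let $A$ be the finite subgroup of the target consisting of the classes unramified away from the bad primes and from the primes at which the fibers meet the boundary of $U$.

\begin{theorem}\label{thm:intro}
Suppose the $a_i$ are admissible, and let $\alpha\in A$. Either $\alpha$ agrees over $K(\mu_r)$ with an element of the image of $\gamma$, or the primes $\fq$ modulo which $\alpha$ is not in the image have density at least $1/(8n^2)$ among the primes with $\Nm\fq\equiv1\pmod r$.
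\end{theorem}

The precise form is Theorem~\ref{thm:descent}. Polynomially many random integers of suitable polynomial lengths are admissible with high probability. The density does not depend on $r$, on $g$, or on the Galois action on $J[r]$, so a few random primes determine the image of $\gamma$.

The input to our algorithms is as follows. The field is $K=\Q(\theta)$, given by the minimal polynomial of an algebraic integer $\theta$. The curve is the smooth projective model of $F(x,y)=0$, where $F\in\Z[\theta][x,y]$ is absolutely irreducible and monic of degree $n$ in $y$. Arbitrary singularities are allowed. We are also given divisors $Z_1,\dots,Z_t$. Each is an integer combination of $\dv(dx)$ and of divisors $\min(\dv f,\dv f')$, where $f,f'\in\Z[\theta][x,y]$ are nonzero on $C$. Every curve and every divisor can be so presented. Polynomials are written densely, with binary coefficients. A quantum algorithm is required to be correct with probability at least $2/3$.

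\begin{theorem}\label{thm:roots}
Let $P$ be either $\Pic C$ or $\Pic_{C/K}(K)$. There is a quantum algorithm, running in time polynomial in $r$ and the length of the input, which computes the structure of $P[r]$ and the kernel of
\[
\Z^t\to P/rP,\qquad (v_j)\mapsto\textstyle\sum v_j[Z_j].
\]
In particular, for $g\ge2$ one can count in quantum polynomial time the rational theta characteristics of $C$, and the rational $r$-spin structures for every $r$.
\end{theorem}

This theorem uses no form of the Riemann hypothesis. For exponentially large $r$ we use the following statement:
\begin{quote}
(Z) There is a constant $\vartheta<1$ such that no Dedekind zeta function has a zero with real part greater than $\vartheta$.
\end{quote}
It is contained in Theorem~17.1 of the recent preprint of Liu~\cite{Liu}, which extends~\cite{OAIq}. It also follows from the generalized Riemann hypothesis. Since its proof is so recent, we keep the dependence explicit.

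\begin{theorem}\label{thm:torsion}
Granting \textup{(Z)}, the running time in Theorem~\ref{thm:roots} can be made polynomial in $\log r$ and the length of the input. Moreover, the structure of the full torsion subgroup $J(K)_{\mathrm{tors}}$ can be computed in quantum polynomial time.
\end{theorem}

The algorithms also identify the torsion points and the roots themselves, by giving their reductions modulo a prime at which reduction is injective. The only quantum steps are factoring, discrete logarithms, and the computation of class groups and $S$-units of global fields. The reduction to these problems is classical.

Rational theta characteristics were studied by Atiyah~\cite{Atiyah}, Mumford~\cite{Mumford} and Poonen--Rains~\cite{PR}, and Misme~\cite{Misme} computes them for curves of moderate genus. Algorithms for $J(\Q)_{\mathrm{tors}}$ are due to Stoll~\cite{Stoll} in genus $2$, to M\"uller--Reitsma~\cite{MR} for hyperelliptic curves of genus $3$, and to van Bommel~\cite{vB}, who implemented a general method for plane quartics. These bound the torsion by reduction and then search. Katz~\cite{Katz} showed that the bound from point counts need not be attained, even up to isogeny. In fact reduction can leave exponentially many candidates at every prime. If $f$ is irreducible of degree $2g+1=3^j$ with Galois group $(\Z/3)^j$, then the Jacobian of $y^2=f(x)$ has $J(\Q)[2]=0$, while $\dim J(\F_p)[2]\ge(2g-2)/3$ for all good odd $p$. We know of no earlier algorithm for either of our problems, classical or quantum, which is polynomial in $g$ for general curves, even for $K=\Q$ and $r=2$.

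Over finite fields, Kedlaya~\cite{Kedlaya} computes class groups and zeta functions of curves in quantum polynomial time. Closest to the present work, Roy, Saxena and Venkatesh~\cite{RSV} apply his algorithm to curves on a variety over a finite field to find the characteristic polynomial of Frobenius on its $H^1$. Characteristic polynomials do not determine rational torsion, and we compare the covers themselves at the points where curves on an arithmetic surface cross. The idea that compatible covers of curves come from a global cover, and its proof through Hilbert irreducibility, belong to the class field theory of Wiesend~\cite{Wiesend} and Kerz--Schmidt~\cite{KS}. That theory uses all curves on the surface, whereas we need only polynomially many. Finally, the specialization of torsion line bundles to number fields has been used to construct large class groups; see Bilu--Gillibert~\cite{BG}. We use it in the opposite direction.

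\section{Basic facts on primes and class groups}

Let $\lambda$ be the length of the input. We treat two cases together. In the \emph{unary case}, $r$ is part of the input in unary. In the \emph{binary case}, it is written in binary and (Z) is granted.

A quantity is \emph{polynomial} if it is at most $\lambda^{O(1)}$, and \emph{moderate} if its logarithm is polynomial. A number field is moderate if its degree and the product of the rational primes ramified in it are both moderate. All such bounds are fixed in advance, in the order in which they occur. ``With high probability'' means that the probability of failure can be made smaller than any prescribed inverse polynomial.

We first need a Chebotarev estimate for fields of exponential degree. The proof follows the determinant method of~\cite{OAIs}, with a zero estimate used as in Kerr~\cite{Kerr} and Banks~\cite{Banks}. We include it in order to keep track of the degree.

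\begin{proposition}\label{prop:mertens}
Let $E/\Q$ be Galois with group $\Gamma$, degree $m\ge2$ and root discriminant $\rho$. Let $D\subset\Gamma$ be stable under conjugation. Then for $X\ge2$,
\[
\bigg|\sum_{\substack{p\le X\ \mathrm{unramified}\\ \mathrm{Frob}_p\subset D}}\frac{\log p}{p}-\frac{|D|}{m}\log X\bigg|\le\frac2m\log X+O(\log(m\rho)),
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Every ramified prime divides the discriminant to the power at least $m/2$, so these primes contribute $O(\log\rho)$ to Mertens' sum. By passing to the complement of $D$, it therefore suffices to prove the upper bound. We may assume that $X$ is an integer. Put
\[
D'=D\cup\{1\},\quad u=|D'|,\quad w=m^2,\quad W=wX+w-1,\quad B=\lfloor W^{u/m}\rfloor .
\]

In the Minkowski embedding, a nonzero element of the inverse different has length at least $\sqrt m/\rho$. By the transference inequality $\lambda_m\lambda_1^*\le m$ for successive minima~\cite{Ban}, there are $\Q$-independent $\eta_1,\dots,\eta_m\in\cO_E$ whose conjugates have absolute value at most $\sqrt m\rho$. Let $\Sigma=\{\sum n_j\eta_j:0\le n_j\le B\}$, and let $\Sigma[u]$ be the set of sums of $u$ elements of $\Sigma$. Embed $E$ in $\C^{D'}$ by $z\mapsto(\sigma z)_{\sigma}$.

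We claim that no nonzero polynomial of degree at most $W$ vanishes on $\Sigma[u]$. Otherwise the zero estimate of Masser and Philippon~\cite[Theorem~5.1]{Wald} gives a linear subspace $\Lambda\subset\C^{D'}$, of codimension $c\ge1$, such that $\Sigma$ meets at most $W^c$ cosets of $\Lambda$. Let $\nu$ be the codimension of $E\cap\Lambda$ in $E$ over $\Q$. The space
\[
Q=\Big\{(c_\sigma)\in\C^\Gamma:\ \textstyle\sum c_\sigma\,\sigma z=0\text{ for all }z\in E\cap\Lambda\Big\}
\]
has dimension $\nu$. Its subspace supported on $D'$ has dimension at least $c$. The same holds for every translate $\tau D'$, since applying $\tau$ to a matrix over $E$ preserves its rank. Order $\Gamma$, and consider the $\nu$ positions which occur as the first nonzero entry of a vector in $Q$. At least $c$ of them lie in each $\tau D'$. Averaging over $\tau$ gives $\nu u/m\ge c$. But then $\Sigma$ meets at least $(B+1)^\nu>W^c$ cosets. This proves the claim.

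Let $\cM$ be the set of exponents $(i_\sigma)_{\sigma\in D'}$ of weight $i_1+w\sum_{\sigma\ne1}i_\sigma\le W$. By the claim, the matrix $\big(\prod_\sigma(\sigma z)^{i_\sigma}\big)$, with rows indexed by $\cM$ and columns by $z\in\Sigma[u]$, has a nonzero minor $\delta\in\cO_E$ of size $|\cM|$. The condition on the weight reads $\lfloor i_1/w\rfloor+\sum_{\sigma\ne1}i_\sigma\le X$, so each of these $u$ terms has mean $X/(u+1)$ on $\cM$. Writing $S=\sum_{\cM}i_1$, we obtain
\[
S\ge|\cM|X,\qquad \sum_{\cM}\sum_{\sigma\ne1}i_\sigma\le S/m,\qquad \log|\cM|=O(X\log m).
\]
By Hadamard's inequality, the logarithm of the absolute value of each conjugate of $\delta$ is at most
\begin{equation}\label{eq:size}
\Big(1+\frac1m\Big)S\,\Big(\frac um\log X+O(\log(m\rho))\Big).
\end{equation}

Now let $p>w$ occur in our sum, and let $\mathfrak P\mid p$ have Frobenius $\sigma\in D$. In each row replace $z^{i_1}$ by $z^{i_1-pl}(z^p-\sigma z)^l$, where $l=\lfloor i_1/p\rfloor$. This adds multiples of rows of smaller weight, so it does not change $\delta$. The new row is divisible by $\mathfrak P^l$. Since this holds for all $\mathfrak P\mid p$, the minor $\delta$ is divisible by $p$ to a power at least $S/p-|\cM|$. Comparing with~\eqref{eq:size}, and using $\sum_{p\le X}\log p=O(X)$, we find that the primes $p>w$ contribute at most $\frac{u+1}m\log X+O(\log(m\rho))$. The primes $p\le w$ contribute $O(\log m)$.
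\end{proof}

\begin{proposition}\label{prop:sample}
Let $L$ be a number field given by a monic integer polynomial of polynomial size. Let $r'\in\{1,r\}$, and let $E$ be a moderate Galois extension of $L$ containing $\mu_{r'}$. Let $X_0$ be moderate and $1/\eps$ polynomial. Knowing only the bounds for $E$, one can draw in classical expected polynomial time a random prime of $L$ such that:
\begin{enumerate}
\item its norm is a moderate prime number $p>X_0$ with $p\equiv1\pmod{r'}$;
\item if $D\subset\Gal(E/L(\mu_{r'}))$ has density $\delta$ and is stable under conjugation by $\Gal(E/L)$, then its Frobenius lies in $D$ with probability at least $\delta-\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eps'=\eps/(10r'[L:\Q])$. Replace $E$ by its Galois closure over $\Q$, which has degree at most $[L:\Q]!\,[E:L]^{[L:\Q]}$. Then adjoin $2$-power roots of unity so that the degree $m$ exceeds $100/\eps'$. The field remains moderate. So is its root discriminant $\rho$, because $\log\rho\le\sum(\log p+\log m)$, summed over the ramified primes.

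We claim that for a sufficiently large moderate $X$, and every conjugation-stable $D_1\subset\Gal(E/\Q)$,
\begin{equation}\label{eq:equi}
\bigg|\frac{2}{\log X}\sum_{\substack{\sqrt X<p\le X\\ \mathrm{Frob}_p\subset D_1}}\frac{\log p}{p}-\frac{|D_1|}{m}\bigg|\le\eps'.
\end{equation}
In the unary case $1/\eps'$ is polynomial, and this follows from Proposition~\ref{prop:mertens}. In the binary case, insert (Z) in the explicit formula and zero count of Lagarias and Odlyzko~\cite[Theorem~7.1 and Lemma~5.4]{LO}, truncating at height $T$. This gives
\[
\sum_{p\le T,\ \mathrm{Frob}_p\subset D_1}\log p=\frac{|D_1|}{m}T+O\big(m^2\log(2\rho)\,T^{\vartheta}\log^2T\big).
\]
As $1/\eps'$ is moderate, partial summation yields~\eqref{eq:equi}. We also take $\sqrt X$ larger than $X_0$, $r'$, the ramified primes, and the absolute discriminant of the polynomial defining $L$.

Draw an integer $p\equiv1\pmod{r'}$ from $(\sqrt X,X]$ with probability proportional to $(\log p)/p$, and draw $j\in\{1,\dots,[L:\Q]\}$ uniformly. If $p$ is prime and $L$ has at least $j$ primes of norm $p$, output the $j$th. Otherwise start again.

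The number of primes of norm $p$ with Frobenius in $D$ is the value at $\mathrm{Frob}_p$ of the class function induced from the indicator of $D$. This function has integer values between $0$ and $[L:\Q]$, and has mean $|D|/[E:L]$. Apply~\eqref{eq:equi} to its level sets. The normalized weight of these primes is then $\delta/[L(\mu_{r'}):L]$, up to an error of at most $\eps/(10r')$. Comparison with the case $\delta=1$ proves (2). It also shows that a trial succeeds with probability $\gg1/([L:\Q]\log X)$.
\end{proof}

For a global field $L$ and a finite set $S$ of nonarchimedean places, let $L(S,r)\subset L^\times/L^{\times r}$ consist of the classes whose valuations outside $S$ are divisible by $r$. At a place $v\notin S$, such a class has a residue in $\F_v^\times/\F_v^{\times r}$.

\begin{proposition}\label{prop:dimone}
Let $L$ be a number field, or the function field of a plane curve over a finite field. Suppose $L$ and $S$ have descriptions of polynomial size. With high probability, the following can be computed in quantum polynomial time:
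\begin{enumerate}
\item places generating the class group and, in the function field case, the structure of the Picard group and the coordinates of any given divisor;
\item generators of $L(S,r)$, written as power products, and their divisors;
\item the matrix of the residue map on $L(S,r)$ at any given place outside $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Factoring and discrete logarithms are available by Shor~\cite{Shor}, and hence so are maximal orders.

Let $L$ be a number field. Apply Proposition~\ref{prop:sample} with $r'=1$ and $E$ the Hilbert class field. A random prime avoids any given proper subgroup of the class group with probability at least $1/4$, so polynomially many generate the group. Let $T$ be their union with $S$. Biasse and Song~\cite[Theorem~1]{BS}, building on~\cite{EHKS}, compute the $T$-unit group in power product form. Their algorithm runs in quantum time polynomial in the degree, the logarithmic discriminant, $|T|$, and the logarithmic norms of the primes in $T$.

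For a function field, arithmetic and reduction of divisors take polynomial time~\cite{Hess,Diem}, and (1) is due to Kedlaya~\cite{Kedlaya} and Eisentr\"ager--Hallgren~\cite{EH}. Let $T\supset S$ generate the Picard group. From (1) we obtain a basis of the principal divisors supported on $T$. We evaluate each by doubling and adding, reducing at every step and recording the function used. This gives the corresponding $T$-unit as a power product.

In both cases $L(S,r)$ is the kernel of the valuation map from the $T$-units modulo $r$th powers to $(\Z/r)^{T\setminus S}$. This proves (2). For (3), fix a uniformizer, take the leading coefficient of each factor of the power product, and take discrete logarithms.
\end{proof}

\section{The descent map}

\subsection{Overview}

Multiply the discriminant of $F$ with respect to $y$ by the resultants $\mathrm{Res}_y(F,f)$, for all polynomials $f$ occurring in the $Z_j$. Let $e\in\Z[x]$ be $x$ times the norm of this product from $K$ to $\Q$. Let $b\in\Z[x]$ be the primitive squarefree polynomial with the same roots as $e$, and put $d=\deg b\ge1$. Set $V=\Spec K[x,1/b]$, and let $U\subset C$ be its preimage. Then $U\to V$ is finite \'etale of degree $n$, and the $Z_j$ are supported off $U$.

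Let $a_0$ be the least positive integer with $b(a_0)\ne0$. Choose a moderate positive integer $\Delta$ divisible by $2r\,n!\,b(a_0)$, by the discriminants of $\theta$ and $b$, and by the leading coefficient of $e$. Using Proposition~\ref{prop:dimone}(1), enlarge it so that $\cO=\cO_K[1/\Delta]$ is a principal ideal domain. A prime of $K$ is \emph{good} if it does not divide $\Delta$.

The same equations define a finite \'etale cover $\mathcal U\to\mathcal V$ over $\cO$, and the complement of $\mathcal V$ in $\mathbb P^1_{\cO}$ is \'etale over $\cO$. By Abhyankar's lemma~\cite[XIII, \S5]{SGA}, the normalization of $\mathbb P^1_\cO$ in $K(C)$ is smooth over $\cO$, and the reduced complement of $\mathcal U$ in it is \'etale over $\cO$. We write $C_\fq$, $U_\fq$, $V_\fq$ for the fibers at a good prime $\fq$. They are geometrically irreducible.

By Kummer theory,
\[
H^1(U,\mu_r)=\{f\in K(C)^\times: r\mid\mathrm{ord}_Qf\text{ for all }Q\in U\}/K(C)^{\times r}.
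\]
For $a\in\cO_K$ with $b(a)\ne0$, put $L_a=K[y]/(F(a,y))$. Restriction to the fiber gives
\[
\gamma_a:H^1(U,\mu_r)\to L_a^\times/L_a^{\times r}.
\]
Let $A_a$ be the subgroup of the target consisting of the classes whose valuation is divisible by $r$ at every prime not dividing $\Delta b(a)$. Given $a_1,\dots,a_h$, put $\gamma=(\gamma_{a_i})$ and $A=\prod A_{a_i}$. For $\bar a\in V_\fq(\F_\fq)$, define $\gamma_{\bar a}$ on $H^1(U_\fq,\mu_r)$ in the same way.

\begin{definition}
A \emph{test prime} is a good prime $\fq$ with $\Nm\fq\equiv1\pmod r$ which divides no $b(a_i)$. A class $\alpha=(\alpha_i)\in A$ \emph{passes} at $\fq$ if there is a $\xi\in H^1(U_\fq,\mu_r)$ such that $\gamma_{\bar a_i}(\xi)$ is the residue of $\alpha_i$ for all $i$. We call $\alpha$ \emph{global} if $\alpha/\gamma(f)$ becomes trivial over $K(\mu_r)$ for some $f\in H^1(U,\mu_r)$.
\end{definition}

Let $f\in H^1(U,\mu_r)$ have order $v$ along $U_\fq$, and let $\pi$ be a uniformizer at $\fq$. Then $\pi^{-v}f$ defines a $\mu_r$-torsor on $\mathcal U$ over the local ring at $\fq$. Its restriction $\bar f\in H^1(U_\fq,\mu_r)$ is the \emph{reduction} of $f$. It is well defined up to constants, and is well defined outright if $r\mid v$. If $\fq\nmid b(a)$, then $\gamma_a(f)$ has valuation $v$ modulo $r$ at each prime above $\fq$.

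\begin{lemma}\label{lem:easy}
\begin{enumerate}
\item Every class in $H^1(U,\mu_r)/K^\times$ has a representative $f$ with $\gamma(f)\in A$.
\item Let $\alpha$ be global, with $f$ as in the definition. Let $\fq$ be good, with $\Nm\fq\equiv1\pmod r$ and $\fq\nmid b(a_i)$. Then $r\mid v$, and the residue of $\alpha_i$ is $\gamma_{\bar a_i}(\bar f)$. In particular, $\alpha$ passes at every test prime.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\cO$ is principal, we may scale $f$ to have order $0$ along every $U_\fq$. This gives (1). In (2), the completion $K_\fq$ contains $\mu_r$, so $\alpha_i$ and $\gamma_{a_i}(f)$ agree over $K_\fq$.
\end{proof}

The rest of this section proves a converse to (2). We use the first fibers to make the local solution $\xi$ unique at most primes. We then use one further fiber, generic with respect to all the others, to assemble the local solutions into a global class.

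\subsection{Monodromy}

Write $G_E$ for the absolute Galois group of a field $E$. Let $\Omega$ be the set of the $n$ roots of $F$ in an algebraic closure of $K(x)$. For $\omega\in\Omega$, the field $\bar K(x,\omega)$ is a copy of $\bar K(C)$. Take its maximal abelian extension of exponent dividing $r$ which is unramified over $U$, and let $\mathcal F$ be the compositum of these extensions over all $\omega$. Then $\mathcal F/K(x)$ is Galois and unramified over $V$. Its group $\Pi$ lies in an exact sequence
\[
1\to\cG\to\Pi\to G_K\to1,
\]
and $\cG$ is transitive on $\Omega$. The geometric fundamental group of $U$ is free of rank $1+n(d-1)\le nd$. Hence $|\cG|$ divides $n!\,r^{n^2d}$. In particular it is moderate and prime to every good prime.

Let $I$ be the $\Pi$-module of maps $\Omega\to\mu_r$, written additively. Every $\mu_r$-torsor on any of the copies of $U$ is split by $\mathcal F$, so Shapiro's lemma gives
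\[
H^1(U,\mu_r)=H^1(\Pi,I).
\]
For $a\in V(K)$, the choice of a place of $\mathcal F$ above $a$ gives a section $s_a:G_K\to\Pi$. If $G_K$ acts on $I$ through $s_a$, then $H^1(G_K,I)=L_a^\times/L_a^{\times r}$ and $\gamma_a=s_a^*$.

We use $s_{a_0}$ to write $\Pi=\cG\rtimes G_K$, and set $s_a(\sigma)=\kappa_a(\sigma)\sigma$. Let $E_0$ be the field cut out by the action of $G_K$ on $\cG$, $\Omega$ and $\mu_r$. Its degree is moderate, since $|\mathrm{Aut}\,\cG|\le|\cG|^{\log_2|\cG|}$. The restriction of $\kappa_a$ to $G_{E_0}$ is a homomorphism to $\cG$. We abbreviate $s_{a_i}$ and $\kappa_{a_i}$ to $s_i$ and $\kappa_i$.

For $\sigma\in G_K$, let $\Pi_\sigma=\cG\rtimes\hat\Z$, where the generator $\varphi$ of $\hat\Z$ acts on $\cG$, $\Omega$ and $\mu_r$ as $\sigma$ does. This group and its action on $I$ depend only on $\sigma|_{E_0}$. If $\xi$ is a class in $H^1$ of any group with coefficients in $I$, and $\tau$ is an element of that group, we write $\xi[\tau]\in I/(\tau-1)I$ for the value of a representing cocycle.

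\begin{lemma}\label{lem:spec}
Let $\fq$ be a good prime, and let $\sigma\in G_K$ be a Frobenius element at $\fq$.
\begin{enumerate}
\item The extension $E_0/K$ is unramified at $\fq$. If $a\in\cO_K$ and $\fq\nmid b(a)$, then $\kappa_a$ is trivial on the inertia groups at $\fq$.
\item The group $\Pi_\sigma$ is a quotient of $\pi_1(V_\fq)$ with geometric part $\cG$, and $H^1(U_\fq,\mu_r)=H^1(\Pi_\sigma,I)$.
\item If $\fq$ is a test prime, then $\alpha\in A$ passes at $\fq$ if and only if some $\xi\in H^1(\Pi_\sigma,I)$ satisfies
\begin{equation}\label{eq:test}
\xi[\kappa_i(\sigma)\varphi]=\alpha_i[\sigma]\qquad(1\le i\le h).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the residue characteristic, and let $\cO^{sh}$ be the strict henselization at $\fq$. By the specialization theorem~\cite[XIII, \S2]{SGA}, the Galois covers of degree prime to $p$ of $\mathcal V$ over $\bar K$, over $\cO^{sh}$ and over $\bar\F_\fq$ correspond to one another. So the $\cG$-cover defined by $\mathcal F$ extends over $\cO^{sh}$, dominates $\mathcal U$, and has connected special fiber.

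It follows that the preimage in $\Pi$ of an inertia group is the direct product of $\cG$ and a copy of that inertia group which acts trivially on $\Omega$. The cover splits over every $\cO^{sh}$-point of $\mathcal V$. Hence $s_{a_0}$ and $s_a$ both carry inertia onto this second factor, which proves (1).

The preimage of the decomposition group, modulo this factor, is $\Pi_\sigma$. It is a quotient of the fundamental group of $\mathcal V$ over the henselization, and $\pi_1(V_\fq)$ maps onto it. A geometric $\mu_r$-torsor on $U_\fq$ has Galois closure over $V_\fq$ of degree prime to $p$. It therefore lifts to characteristic $0$, and is split by our cover. This proves (2).

Finally, the integral point $a_i$ sends Frobenius to $\kappa_i(\sigma)\varphi$. Evaluation at Frobenius identifies the $H^1$ of $\F_\fq$ with the coinvariants of $I$, and (3) follows.
\end{proof}

\subsection{Evaluation of classes on fibers}

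Put $H=G_{K(\mu_r)}$, with Haar measure of total mass $1$.

\begin{lemma}\label{lem:distance}
Let $\sigma\in H$. Then $|H^1(\Pi_\sigma,I)|\le r^{nd+1}$. If $\xi\in H^1(\Pi_\sigma,I)$ is nonzero, then $\xi[u\varphi]\ne0$ for a proportion at least $1/(2n)$ of the elements $u\in\cG$.
\end{lemma}

\begin{proof}
Fix $\omega\in\Omega$. By Shapiro's lemma, $\xi$ corresponds to the character $\chi(\tau)=\xi(\tau)(\omega)$ of the stabilizer of $\omega$ in $\Pi_\sigma$. This stabilizer is generated by $nd+1$ elements, which gives the first claim. The elements $u\varphi$ which fix $\omega$ make up a proportion $1/n$ of $\cG\varphi$. They form a coset of the stabilizer in $\cG$, and they generate the stabilizer in $\Pi_\sigma$. So a nonzero $\chi$ is nonzero on at least half of them. If $\tau$ fixes $\omega$, then evaluation at $\omega$ kills $(\tau-1)I$, and so $\chi(\tau)\ne0$ implies $\xi[\tau]\ne0$.
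\end{proof}

Call a good prime $\fp$ \emph{large} if $\Nm\fp\equiv1\pmod r$ and $\Nm\fp\ge(2d\,n!\,r^{n^2d})^2$.

\begin{lemma}\label{lem:weil}
If $\fp$ is large and $\xi\in H^1(U_\fp,\mu_r)$ is nontrivial, then $\gamma_{\bar a}(\xi)$ is nontrivial for a proportion at least $1/(4n)$ of the points $\bar a\in V_\fp(\F_\fp)$.
\end{lemma}

\begin{proof}
Put $q=\Nm\fp$, and let $\sigma$ be a Frobenius element at $\fp$. The closed subgroup of $\Pi_\sigma$ generated by $u\varphi$ defines a tame, geometrically connected cover of $V_\fp$ of degree $|\cG|$. Its first Betti number is at most $d|\cG|$, so by Weil's bound it has at least $q-d|\cG|\sqrt q\ge q/2$ rational points. These lie over the points $\bar a$ whose Frobenius is $\cG$-conjugate to $u\varphi$. The number over each such $\bar a$ is the order of the centralizer of $u\varphi$ in $\cG$. Thus each conjugacy class in $\cG\varphi$ occurs with at least half its expected frequency. Now apply Lemma~\ref{lem:distance}.
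\end{proof}

\subsection{Generic fibers}

Let $E\supset E_0$ be a finite Galois extension of $K$. We call $a\in V(K)$ \emph{generic over $E$} if $\kappa_a(G_E)=\cG$. We need generic integers of polynomial length, although $\cG$ and $E$ have exponential size. The usual effective forms of Hilbert's theorem, such as~\cite{Walk}, involve the height of an equation for the cover. We have no such equation, so we use a Pad\'e approximation argument in which the height plays no role.

\begin{lemma}\label{lem:eis}
Let $a\in\Z$ with $b(a)\ne0$, and let $z\in\mathcal F$ be integral over $\cO_K[x]$. If $\sum c_j(x-a)^j$ is the expansion of $z$ at a place above $a$, then $(re(a))^{2j}c_j$ is an algebraic integer for all $j$.
\end{lemma}

\begin{proof}
Fix an embedding $\bar K\subset\C_p$. Every root $y_0$ of $F(a,y)$ is integral and satisfies $|F_y(a,y_0)|\ge|e(a)|$. By Hensel's lemma, $U\to V$ splits over the disc $|x-a|<|e(a)|^2$, which contains no root of $e$.

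Suppose all orders of $f\in\bar K(C)^\times$ on $U$ are divisible by $r$. On each sheet over the disc, $f$ is the $r$th power of a rational function of $x$ times an analytic unit $1+f_1$ with $f_1(a)=0$. We have $|f_1(x)|\le|x-a|/|e(a)|^2$, and the binomial series for $(1+f_1)^{1/r}$ converges where $|f_1|<|r|^2$. Hence the expansions of all elements of $\mathcal F$ are meromorphic on the disc $|x-a|<|re(a)|^2$. Being integral, $z$ is analytic there and bounded by $1$. Therefore $|c_j|\le|re(a)|^{-2j}$.
\end{proof}

\begin{proposition}\label{prop:hilbert}
Suppose $[E:K]$ is moderate. There is a moderate number $M$, depending on $E$ only through the bound for its degree, such that for all $X\ge M$ the proportion of integers in $[X,2X]$ which are not generic over $E$ is at most $MX^{-1/25}$.
\end{proposition}

\begin{proof}
Put $\eta=1/25$, $N=25(2\deg e+1)$ and $Y=X^\eta/4$. For $X$ beyond a moderate bound, $Y\ge1$, the complex roots of $b$ have absolute value at most $X/4$, and $|re(a)|^2\le X^{\eta N}$ for $a\in[X,2X]$.

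If $a$ is not generic, then the image of $s_a$ in $\cG\rtimes\Gal(E/K)$ is a proper subgroup which maps onto $\Gal(E/K)$. It defines a geometrically connected \'etale cover $V'\to V$, of degree between $2$ and $|\cG|$, with a $K$-point above $a$. A group of order $m$ has at most $m^{\log_2m}$ subgroups, so the number of possible $V'$ is moderate. It therefore suffices to show that, for each $V'$, at most $N|\cG|^{[K:\Q]}$ integers in any subinterval of length $Y$ lift to $V'(K)$.

Suppose not. For each embedding $K\to\C$, the cover is trivial over the half-plane $\mathrm{Re}\,x>X/4$. By the pigeonhole principle there are distinct integers $x_1,\dots,x_N$ in the subinterval, with lifts $Q_1,\dots,Q_N\in V'(K)$ which lie on a single sheet for each embedding. Choose $z\in K(V')\setminus K(x)$ integral over $\cO_K[x]$. The Taylor coefficients of $z$ at the $Q_i$ are bounded at every complex embedding.

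Keeping all these data fixed, let $l$ be a large multiple of $3$, and put $T=lN$. We seek
\[
\Phi=P_0(x-x_1)+P_1(x-x_1)\,z
\]
vanishing to order at least $l$ at every $Q_i$, where $P_0,P_1$ are polynomials over $\cO_K$ of degree less than $2T/3$, not both zero. This is a system of $T$ linear equations in $4T/3$ unknowns. Clear denominators by Lemma~\ref{lem:eis}. All conjugates of the coefficients of the system are then
\[
O\big((2Y)^TX^{\eta Nl}\big)=O(X^{2\eta T}).
\]
By Siegel's lemma there is a solution whose conjugates are at most $X^{6\eta T+o(T)}$. Since $z\notin K(x)$, we have $\Phi\ne0$.

Let $l'\ge l$ be the least order of vanishing of $\Phi$ at the $Q_i$, and put $T'=l'N$. Let $\beta\in K^\times$ be the leading Taylor coefficient at a point where this order is attained. By Lemma~\ref{lem:eis}, $\beta$ has a denominator which is at most $X^{\eta T'}$. At each embedding, apply the maximum principle on the common sheet to $\Phi/\prod_i(x-x_i)^{l'}$, over the disc $|x-x_1|\le X/2$. This gives
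\[
|\beta|\le X^{(6\eta+2/3)T+o(T)}\,(4Y/X)^{T'}\le X^{(7\eta-1/3)T'+o(T')}.
\]
Since $8\eta<1/3$, for large $l$ we obtain a nonzero algebraic integer all of whose conjugates have absolute value less than $1$. This is impossible.
\end{proof}

\subsection{The image of the descent map}

Let $k=\lceil2n((nd+1)\log r+\log4n)\rceil$, so that
\begin{equation}\label{eq:k}
r^{nd+1}\Big(1-\frac1{2n}\Big)^k\le\frac1{4n}.
\end{equation}
Suppose $h>k$. Let $E_1$ be the fixed field of the subgroup of $G_{E_0}$ on which $\kappa_i$ and all classes in $A_{a_i}$ vanish, for every $i<h$. Define $E_2$ in the same way using every $i\le h$. These subgroups are the common kernels of the homomorphisms
\[
G_K\to I\rtimes(\cG\rtimes\Gal(E_0/K)),\qquad\sigma\mapsto(\alpha_i(\sigma),s_i(\sigma)),
\]
so $E_1$ and $E_2$ are Galois over $K$.

We have $[E_2:E_0]\le|\cG|^h\,|I|^{\log_2|A|}$, and similarly for $E_1$ with the last factor of $A$ omitted. By Lemma~\ref{lem:spec}, $E_2$ is unramified outside $\Delta\prod b(a_i)$. For a number field $L$, the order of $L(S,r)$ is at most the class number times $r^{[L:\Q]+|S|}$. So if $h$ and the lengths of the $a_i$ are polynomial, then $|A|$, $E_1$ and $E_2$ are moderate. The bound for $E_1$ does not involve $a_h$.

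\begin{definition}\label{def:adm}
The tuple $(a_1,\dots,a_h)$ is \emph{admissible} if $(\kappa_1,\dots,\kappa_k)$ maps $G_{E_0}$ onto $\cG^k$, and $a_h$ is generic over $E_1$.
\end{definition}

No genericity is required of $a_{k+1},\dots,a_{h-1}$.

\begin{theorem}\label{thm:descent}
Suppose $(a_1,\dots,a_h)$ is admissible and $\alpha\in A$ is not global. Then the set of $\sigma\in H$ for which \eqref{eq:test} has no solution has measure at least $1/(8n^2)$.
\end{theorem}

Solvability depends only on $\sigma|_{E_2}$. By Lemma~\ref{lem:spec}(3) and Chebotarev's theorem, it is invariant under conjugation by $G_K$, and Theorem~\ref{thm:intro} follows.

\begin{proof}
Call $\sigma\in H$ \emph{separating} if the map $\xi\mapsto(\xi[\kappa_i(\sigma)\varphi])_{i\le k}$ is injective on $H^1(\Pi_\sigma,I)$. On each coset of $G_{E_0}$, the group $\Pi_\sigma$ is constant and $(\kappa_i(\sigma))_{i\le k}$ is uniformly distributed in $\cG^k$. By Lemma~\ref{lem:distance} and~\eqref{eq:k}, the elements which are not separating have measure at most $1/(4n)$.

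For separating $\sigma$, the equations~\eqref{eq:test} with $i<h$ have at most one solution. Whether $\sigma$ is separating, whether this solution exists, and the solution itself all depend only on $\sigma|_{E_1}$.

Assume that \eqref{eq:test} is unsolvable on a set of measure less than $1/(8n^2)$. We show that $\alpha$ is global.

\emph{Step 1: $\alpha_h$ comes from $U$.} Put $\bar\Pi=\cG\rtimes\Gal(E_1/K)$. As $a_h$ is generic over $E_1$, the map $s_h:G_K\to\bar\Pi$ is surjective. Its kernel $H'$ lies in $G_{E_1}$ and acts trivially on $I$. We claim that $\alpha_h$ vanishes on $H'$.

If not, there is an $\omega\in\Omega$ such that $\tau\mapsto\alpha_h(\tau)(\omega)$ is a nonzero character of $H'$. The $\sigma\in H$ for which $s_h(\sigma)$ fixes $\omega$ have measure $1/n$. Those which are also separating have measure at least $3/(4n)$, and form a union of cosets $\sigma H'$. Consider one such coset. If the equations with $i<h$ have no solution, then \eqref{eq:test} fails on the whole coset. Otherwise their solution $\xi$, and hence $\xi[\kappa_h(\sigma)\varphi]$, is constant on the coset. Evaluation at $\omega$ is well defined on $I/(s_h(\sigma)-1)I$, and
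\[
\alpha_h(\sigma\tau)(\omega)=\alpha_h(\sigma)(\omega)+\alpha_h(\tau)(\omega)\qquad(\tau\in H').
\]
So the equation with $i=h$ holds on at most half of the coset. Thus \eqref{eq:test} fails on a set of measure at least $3/(8n)$, contrary to assumption.

By inflation and restriction, $\alpha_h=\gamma_{a_h}(f)$ for some $f\in H^1(\bar\Pi,I)\subset H^1(U,\mu_r)$.

\emph{Step 2: the same class accounts for the other fibers.} Put $\beta=\alpha-\gamma(f)$, so that $\beta_h=0$. Subtracting from $\xi$ the pullback of $f$ to $\Pi_\sigma$, we see that \eqref{eq:test} is solvable for $\beta$ exactly when it is solvable for $\alpha$. For $i<h$, the class $\beta_i$ vanishes on $G_{E_1}$, because $s_i(G_{E_1})$ has trivial image in $\bar\Pi$.

Suppose $\beta_i|_H\ne0$ for some $i<h$. Let $H$ act on $\Omega$ through $s_i$. By Shapiro's lemma there is an $\omega$ such that $\sigma\mapsto\beta_i(\sigma)(\omega)$ is a nonzero character of the stabilizer of $\omega$ in $H$. This stabilizer has index at most $n$. Hence $\beta_i[\sigma]\ne0$ on a set of measure at least $1/(2n)$. The separating $\sigma$ with $\beta_i[\sigma]\ne0$ have measure at least $1/(4n)$, and form a union of cosets of $G_{E_1}$.

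On such a coset, the first $h-1$ equations for $\beta$ have either no solution or a single solution $\xi$. In the latter case $\xi$ is nonzero and is the same throughout the coset. As $\sigma$ runs over the coset, $\kappa_h(\sigma)$ is uniformly distributed in $\cG$. By Lemma~\ref{lem:distance},
\[
\xi[\kappa_h(\sigma)\varphi]\ne0=\beta_h[\sigma]
\]
on a proportion at least $1/(2n)$ of the coset. Thus \eqref{eq:test} fails on a set of measure at least $1/(8n^2)$, again contrary to assumption. Therefore $\beta|_H=0$, and $\alpha$ is global.
\end{proof}

\section{Roots and torsion in polynomial time}

\subsection{Carrying out the descent}

Kernels, images and preimages of homomorphisms between explicitly presented finitely generated abelian groups can be computed in classical polynomial time. We refer to such computations as linear algebra.

\begin{proposition}\label{prop:alg}
Let $\cP$ be a set of polynomially many large primes of moderate norm. With high probability, one can compute in quantum polynomial time generators for the image of the reduction map
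\[
H^1(U,\mu_r)/K^\times\to\prod_{\fp\in\cP}H^1(U_\fp,\mu_r)/\F_\fp^\times .
\]
\end{proposition}

\begin{proof}
Each of the following steps succeeds with high probability.

\begin{enumerate}
\item Draw $a_1,\dots,a_k$ independently from the integers in $[X_1,2X_1]$. The field cut out over $E_0$ by $\kappa_1,\dots,\kappa_{i-1}$ is Galois over $K$, of degree at most $|\cG|^k[E_0:K]$ whatever $X_1$ may be. By Proposition~\ref{prop:hilbert}, for a suitable moderate $X_1$ each $a_i$ is generic over this field. This gives the first condition of Definition~\ref{def:adm}.

\item For each $\fp\in\cP$, draw polynomially many random points of $V_\fp(\F_\fp)$. Append to our list lifts of these points to $\Z[\theta]$, of polynomial length. By Lemmas~\ref{lem:distance} and~\ref{lem:weil}, evaluation at these points is injective on $H^1(U_\fp,\mu_r)$. We have now chosen $a_1,\dots,a_{h-1}$, and $E_1$ is moderate.

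\item Draw $a_h$ from the integers in $[X_2,2X_2]$. By Proposition~\ref{prop:hilbert}, for a suitable moderate $X_2$ it is generic over $E_1$. The tuple is now admissible.

\item Split each $L_{a_i}$ into fields, and apply Proposition~\ref{prop:dimone} to obtain polynomially many generators of $A$. From now on we describe elements of $A$ by exponent vectors.

\item Draw test primes by Proposition~\ref{prop:sample}, with $L=K$, $r'=r$, $E=E_2$ and $\eps=1/(16n^2)$. For each test prime $\fq$, Proposition~\ref{prop:dimone} gives generators of $H^1(U_\fq,\mu_r)$, the matrices of the maps $\gamma_{\bar a_i}$, and the matrix of the residue map on $A$. Linear algebra then gives the subgroup $A'\subset A$ of classes which pass at all the primes drawn.

By Theorem~\ref{thm:descent}, a class which is not global is rejected by each draw with probability at least $1/(16n^2)$. After $16n^2(\log|A|+\lambda)$ draws or more, the probability that any such class survives is at most $\exp(-\lambda)$. By Lemma~\ref{lem:easy}(2), $A'$ is then exactly the group of global classes.

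\item For each generator $\alpha$ of $A'$ and each $\fp\in\cP$, solve for the class in $H^1(U_\fp,\mu_r)$ whose values at the points drawn for $\fp$ in Step~2 are the residues of $\alpha$.
\end{enumerate}

Let $f$ be attached to $\alpha$ as in the definition of a global class. By Lemma~\ref{lem:easy}(2) and the injectivity in Step~2, the classes found in Step~6 are the reductions of $f$. By Lemma~\ref{lem:easy}(1), these tuples generate the whole image.
\end{proof}

The fields $E_0,E_1,E_2$ and the group $\cG$ occur only in the analysis. The number fields in which the algorithm computes have degree at most $n$ over $K$.

\subsection{Rationality of theta characteristics and other roots}

For $v\in\Z^t$, write $Z(v)=\sum v_jZ_j$. For $P=\Pic C$ or $\Pic_{C/K}(K)$, set
\[
R(P)=\{(c,v)\in P\times\Z^t: rc=[Z(v)]\}.
\]
The projection $R(P)\to\Z^t$ has kernel $P[r]$, and its image is the lattice sought in Theorem~\ref{thm:roots}. Reduction at a good prime $\fp$ is injective on $r$-torsion, so it embeds $R(P)$ in $\Pic C_\fp\times\Z^t$.

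\begin{proposition}\label{prop:R}
With high probability, one can compute in quantum polynomial time a good prime $\fp$ and generators for the image of $R(P)$ in $\Pic C_\fp\times\Z^t$.
\end{proposition}

\begin{proof}
Large primes of moderate norm are supplied by Proposition~\ref{prop:sample}.

Suppose first that $P=\Pic C$. For any nonempty $\cP$ as in Proposition~\ref{prop:alg}, we compute the image of $R(P)$ in $\prod_{\fp\in\cP}\Pic C_\fp\times\Z^t$. Let $\partial$ be the group of divisors on $C$ supported off $U$. Given $f\in H^1(U,\mu_r)$, write $\dv f=Z-rD$ with $Z\in\partial$. Then $f\mapsto([D],Z)$ induces an isomorphism
\[
H^1(U,\mu_r)/K^\times\cong\frac{\{(c,Z)\in\Pic C\times\partial: rc=[Z]\}}{\{([Z'],rZ'):Z'\in\partial\}}.
\]
The same holds for each $U_\fp$, compatibly with reduction, and there the isomorphism is computable by Proposition~\ref{prop:dimone}.

Since the boundary is \'etale over $\cO$, reduction is injective on $\partial/r\partial$. The polynomials defining the $Z_j$ are units on $\mathcal U$, and $dx$ generates its relative differentials. So the reduction $\bar Z_j$ is given by the same formula as $Z_j$, and can be computed on $C_\fp$.

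Consider a tuple $((c_\fp)_\fp,v)$ with $rc_\fp=[\bar Z(v)]$ for all $\fp$. We claim that it comes from $R(P)$ if and only if the classes $(c_\fp,\bar Z(v))$ form an element of the image found in Proposition~\ref{prop:alg}. Necessity is clear. Conversely, suppose they are the reductions of the class of $(c,Z)$. Then $Z\equiv Z(v)$ modulo $r\partial$, so we may change the representative to make $Z=Z(v)$. For each $\fp$ we then have $(c_\fp-\bar c,0)=([Z'],rZ')$ for some boundary divisor $Z'$ on $C_\fp$. This forces $Z'=0$ and $c_\fp=\bar c$. The claim follows, and linear algebra completes this case.

Now suppose $P=\Pic_{C/K}(K)$. Let $K'$ be a field factor of $L_{a_0}$; it has a description of polynomial size. Since $C(K')\ne\emptyset$, we have $\Pic_{C/K}(K')=\Pic C_{K'}$. Choose a good prime $\fp$ of $K$ such that all primes of $K'$ above it are large for the data over $K'$. Apply the first case to $C_{K'}$, with $\cP$ the set of these primes.

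We claim that $(c,v)\in R(\Pic C_{K'})$ lies in $R(P)$ if and only if the reductions of $c$ at the primes of $\cP$ are the pullbacks of a single class in $\Pic C_\fp$. If $c$ is $K$-rational, this holds because every rational point of the Picard scheme over a finite field comes from a line bundle. For the converse, fix a prime $\mathfrak P$ of $\bar K$ above $\fp$, and let $\tau:K'\to\bar K$ be a $K$-embedding. The reduction of $\tau c$ at $\mathfrak P$ is obtained from the reduction of $c$ at $\tau^{-1}\mathfrak P$ by an embedding of residue fields over $\F_\fp$. By hypothesis it is therefore independent of $\tau$. The differences $\tau c-\tau'c$ are $r$-torsion and reduce to zero, so they vanish. Hence $c$ is $K$-rational.

The pullback maps on Picard groups are computable by Proposition~\ref{prop:dimone}, so this condition too is linear algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
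Apply Proposition~\ref{prop:R} in the unary case, and compute the kernel and image of the projection to $\Z^t$. For the last assertion take $Z_1=\dv(dx)$. The number of $r$th roots of the canonical class in $P$ is $|P[r]|$ if $[Z_1]\in rP$, and is zero otherwise. Only the divisors $r$ of $2g-2$ need be considered, and $2g\le nd$ is polynomial.
\end{proof}

\subsection{Calculating torsion on Jacobians}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
The first assertion is Proposition~\ref{prop:R} in the binary case. For the second, choose a prime $\fq$ of moderate norm which is good for the data with $r=2$. It is odd and unramified over $\Q$, and $J$ has good reduction there. So $J(K)_{\mathrm{tors}}$ injects into $J(\F_\fq)$ by~\cite[Appendix]{Katz}. Compute $\#J(\F_\fq)$ by Proposition~\ref{prop:dimone}, and now let $r$ be this number. If $r=1$ we are done. Otherwise $J(K)_{\mathrm{tors}}=J(K)[r]$, and $\log r\le2g\log(1+\sqrt{\Nm\fq})$ is polynomial. The first assertion, with $P=\Pic_{C/K}(K)$, gives the result.
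\end{proof}

\section{Closing remarks}

We have not obtained a classical polynomial time algorithm. By our method this would require classical algorithms for the tasks of Proposition~\ref{prop:dimone}. Nor have we tried to make the exponents practical. The torsion points and roots are specified by their reductions; writing them as divisors over $K$ would also require height bounds, which we have not treated.

Statement (Z) is used only in the proof of Proposition~\ref{prop:sample}. When $r$ is exponentially large, the primes congruent to $1$ modulo $r$ are too sparse for the error term of Proposition~\ref{prop:mertens}. A version of that proposition within a progression would give Theorem~\ref{thm:torsion} without any input on zeta functions.

The natural next problem is the $r$-Selmer group of $J$, again in time polynomial in $g$. The present method does not reach it. Classes in $H^1$ of an arithmetic surface can be compared at the closed points where two curves meet. Selmer classes belong to $H^2$, and the $H^2$ of a finite field with finite coefficients vanishes, so no such comparison is available.

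\end{document}
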